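# One inequality for generalized-lush spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets and Zavarzina proved that finite-dimensional generalized-lush spaces are polyhedral, classified the two-dimensional ones, and characterized the absolute norms whose sums preserve generalized lushness. We give short, self-contained proofs of all three theorems. They rest on one observation: functionals that define different plump faces are at distance at least 1. We also obtain a bound on the number of facets and a simpler criterion for sums.

## 1. Known results and what is new

All spaces are real, nonzero Banach spaces. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$. For $f\in S_{X^*}$ and $0<\varepsilon<1$, put
$$F(f)=\{x\in B_X:f(x)=1\},\qquad S(f,\varepsilon)=\{x\in B_X:f(x)\ge1-\varepsilon\}.$$

The space $X$ is *generalized-lush* (GL) if for every $x\in S_X$ and $0<\varepsilon<1$ there is $f\in S_{X^*}$ with $x\in S(f,\varepsilon)$ such that
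$$\forall y\in S_X\ \ \exists u,v\in S(f,\varepsilon):\qquad \|u-y\|+\|v+y\|<2+\varepsilon.\tag{1}$$
Tan, Huang and Liu [THL] introduced this class. They showed that it is stable under $\ell_1$- and $\ell_\infty$-sums, and that it contains the plane whose unit ball is an affinely regular hexagon:
$$H=\mathbb R^2,\qquad \|(s,t)\|=\max\{|s|,|t|,|s-t|\}.$$

Following Kadets and Zavarzina [KZ], call the face $F(f)$ *plump* if for every $y\in S_X$ there are $u,v\in F(f)$ with $\|u-y\|+\|v+y\|\le2$. We then call $f$ plump too.

A norm on $E=\mathbb R^n$ is *absolute* if $\|e_k\|=1$ for all $k$ and changing the signs of coordinates preserves the norm. Inequalities and absolute values in $\mathbb R^n$ are coordinatewise. The *$E$-sum* of $X_1,\dots,X_n$ is their product with the norm $\|N(x)\|_E$, where $N(x)=(\|x_1\|,\dots,\|x_n\|)$.

The space $E$ is *GL-respecting* if every $E$-sum of GL-spaces is GL. It is *GL-monotone* if the following holds.

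> Let $d\ge0$ be an extreme point of $B_{E^*}$, and let $D=\{k:d_k\ne0\}$. Whenever $a\in S_E$ and $0\le z\le a$, there is $b\in F(d)$ with $\|b-z\|=1-d(z)$ and $b_k\ge a_k$ for all $k\in D$.

This is [KZ, Definition 3.3] in the form used in the proofs there. Its printed wording needs two corrections, explained in Section 5.

We prove the following.

**Theorem A.** *The unit ball of an $n$-dimensional GL-space is a polytope, and all its facets are plump. It has at most $3^n-1$ facets.*

**Theorem B.** *Up to isometry, the two-dimensional GL-spaces are exactly $\ell_\infty^2$ and $H$.*

**Theorem C.** *For $E=\mathbb R^n$ with an absolute norm, the following are equivalent.*

- **(a)** *$E$ is GL-respecting.*
- **(b)** *$E$ is GL, and every extreme point of $B_{E^*}$ belongs to $\{-1,0,1\}^n$.*
- **(c)** *$E$ is GL-monotone.*

**Previous work.** Theorem A without the bound, Theorem B, and the equivalence (a)⇔(c) are Theorems 2.8, 2.10 and 3.12 of [KZ]. That paper also shows that (b) is necessary. To my knowledge, its proofs are the only ones in the literature. They use the following tools.

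- For Theorem A: Blaschke's selection theorem, an inclusion for the difference body of a plump face, the Rogers–Shephard inequality [RS], and a surface-area count.
- For Theorem B: a result of Martini, Swanepoel and Weiss [MSW] on unit circles with long segments, followed by a calculation in a family of hexagons.
- For Theorem C: a distance calculation in sums of hexagons, an auxiliary class of ultra-GL spaces, and an ultrapower characterization of GL-spaces.

**What is new.** The lemma in Section 2 gives Theorems A and B and the implication (a)⇒(b). The implication (b)⇒(a) then follows from the triangle inequality. None of the tools just listed is needed, and no result of [KZ] is assumed. The lemma, the facet bound and the sufficiency of (b) do not appear in [KZ].

From [KZ] I borrow the notion of plumpness, its reformulation (2) below, the idea of using $H$ as a test summand, and the idea of the proof of (c)⇒(b).

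**Background used.** Besides compactness in finite dimensions, we use only these elementary facts.

- Suppose a finite-dimensional norm has the form $\|x\|=\max_{f\in P}f(x)$ with $P$ finite. Then $B_X$ is a polytope and $B_{X^*}=\operatorname{conv}P$. The facets of $B_X$ are the sets $F(d)$ with $d$ extreme in $B_{X^*}$. At a relative interior point of such a facet, $d$ is the only element of $B_{X^*}$ taking the value 1.
- In finite dimensions, every unit vector lies in $F(d)$ for some extreme point $d$ of the dual ball.
- An absolute norm is monotone: $|a|\le|b|$ implies $\|a\|\le\|b\|$. It lies between the $\ell_\infty$- and $\ell_1$-norms. The dual of an $E$-sum is the $E^*$-sum of the duals.

## 2. The inequality and polyhedrality

For $u,v\in F(f)$ we always have $\|u-y\|\ge1-f(y)$ and $\|v+y\|\ge1+f(y)$. The right-hand sides add up to 2. Hence $f$ is plump if and only if
$$\forall y\in S_X\ \ \exists u\in F(f):\qquad\|u-y\|=1-f(y).\tag{2}$$
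If $f$ is plump, so is $-f$. If plump faces cover $S_X$, then $X$ is GL by definition.

**Lemma.** *If $f\ne g$ are plump, then $\|f-\lambda g\|\ge1$ for every $\lambda\ge0$.*

*Proof.* Choose $x\in S_X$ with $f(x)<g(x)$. By (2), there is $y\in F(g)$ with $\|y-x\|=1-g(x)$. Then $f(y)\le f(x)+1-g(x)<1$. By (2) again, there is $u\in F(f)$ with $\|u-y\|=1-f(y)>0$. Since $g(u)\le1=g(y)$,
$$(f-\lambda g)(u-y)\ \ge\ f(u-y)\ =\ \|u-y\|.\qquad\blacksquare$$

**Proof of Theorem A.** Let $P$ be the set of plump functionals, and fix $x\in S_X$. For $m\ge2$, let $f_m$ be given by the GL property for $x$ and $\varepsilon=1/m$. Pass to a subsequence with $f_m\to f$. Then $\|f\|=f(x)=1$.

Given $y\in S_X$, choose $u_m,v_m\in S(f_m,1/m)$ as in (1). Along a further subsequence they converge to points $u,v\in F(f)$ with $\|u-y\|+\|v+y\|\le2$. So $f\in P$, and we have shown that
$$\|x\|=\max_{f\in P}f(x)\qquad(x\in X).\tag{3}$$

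By the lemma, distinct points of $P$ are at distance at least 1. Since $S_{X^*}$ is compact, $P$ is finite. By (3), $B_X$ is a polytope and every extreme point of $B_{X^*}$ belongs to $P$. Thus every facet is plump.

The bound follows from the usual packing argument for Hadwiger numbers. The open balls of radius $1/2$ centred at the points of $P\cup\{0\}$ are disjoint and lie in $\frac32B_{X^*}$. Comparing volumes gives $|P|+1\le3^n$. ∎

## 3. Dimension two

**Proof of Theorem B.** Let $X$ be a two-dimensional GL-space, and let $P$ be as above. Suppose that $f,g,h\in P$ are pairwise linearly independent and $\alpha f+\beta g+\gamma h=0$. The lemma, applied to $f$ and one of $\pm g$, gives
$$|\gamma|=\|\alpha f+\beta g\|\ge|\alpha|.$$
By symmetry,
$$|\alpha|=|\beta|=|\gamma|.\tag{4}$$

By (3), $P$ contains a basis $f,g$ of $X^*$. By (4), every element of $P$ other than $\pm f,\pm g$ has the form $\pm f\pm g$. The functionals $f+g$ and $f-g$ cannot both belong to $P$, because the relation $(f+g)+(f-g)-2f=0$ would violate (4). After replacing $g$ by $-g$ if necessary,
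$$P=\{\pm f,\pm g\}\qquad\text{or}\qquad P=\{\pm f,\pm g,\pm(f-g)\}.$$
By (3), the map $x\mapsto(f(x),g(x))$ is an isometry onto $\ell_\infty^2$ or $H$.

Conversely, both planes are GL. In each, the linear isometries act transitively on the edges of the ball. So it suffices to check (2) for the first coordinate functional and a unit vector $y=(s,t)$. In $\ell_\infty^2$, take $u=(1,t)$. In $H$, take $u=(1,\max\{t,0\})$. Then $u-y=(1-s,\max\{-t,0\})$ has norm $1-s$, because $0\le\max\{-t,0\}\le1-s$. ∎

## 4. Absolute sums

We prove Theorem C.

### (a)⇒(b)

Taking every summand to be $\mathbb R$ shows that $E$ is GL, so $B_E$ is a polytope. Let $d$ be extreme in $B_{E^*}$. The facet $F(d)$ lies in no coordinate hyperplane, so it has a relative interior point $a$ with no zero coordinate. Changing signs in both $a$ and $d$, we may assume that all $a_k>0$.

Let $p,q$ be the coordinate functionals on $H$. They are the unique norming functionals of the unit vectors $(1,\frac12)$ and $(\frac12,1)$, respectively, and $\|p-q\|=1$. For each $k$, let $w_k$ be either of these two vectors, and let $h_k\in\{p,q\}$ be its norming functional.

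The $E$-sum of $n$ copies of $H$ is GL. By (3), some plump functional $\varphi=(\varphi_k)_k$ takes the value 1 at $(a_kw_k)_k$. Since $N(\varphi)\in B_{E^*}$,
$$1=\sum_k a_k\varphi_k(w_k)\le\sum_k a_k\|\varphi_k\|\le1.$$
Uniqueness of the norming functionals at $a$ and at the $w_k$ gives $N(\varphi)=d$ and $\varphi_k=d_kh_k$.

Thus $(d_kh_k)_k$ is plump for every choice of $h_k\in\{p,q\}$. Switching $h_j$ from $p$ to $q$ moves this functional a distance $d_j$. By the lemma, $d_j=0$ or $d_j\ge1$. Since $d_j=d(e_j)\le1$, we obtain (b).

### (b)⇒(a)

Let $X$ be the $E$-sum of GL-spaces $X_1,\dots,X_n$, of arbitrary dimensions. Fix $x\in S_X$ and $0<\varepsilon<1$. Choose an extreme point $d$ of $B_{E^*}$ with $d(N(x))=1$. Replacing $d$ by $|d|$, we may assume that $d$ is the indicator vector of a set $D$. By Theorem A, $d$ is plump.

For $k\in D$, choose $f_k\in S_{X_k^*}$ that satisfies (1) and $f_k(x_k)\ge(1-\varepsilon)\|x_k\|$. Define $f(\xi)=\sum_{k\in D}f_k(\xi_k)$ for $\xi\in X$. Then $\|f\|=\|d\|=1$ and $x\in S(f,\varepsilon)$.

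Write an arbitrary $y\in S_X$ as $(a_ky_k)_k$, with $a\in S_E$, $a\ge0$ and $y_k\in S_{X_k}$. By (2), there is $b\in F(d)$ with $\|b-a\|\le1-d(a)$. Both properties survive replacing $b$ by $|b|$, so assume $b\ge0$.

For $k\in D$, choose $u_k,v_k\in S(f_k,\varepsilon)$ for $y_k$ as in (1). For $k\notin D$, put $u_k=y_k$ and $v_k=-y_k$. Then $u=(b_ku_k)_k$ and $v=(b_kv_k)_k$ belong to $S(f,\varepsilon)$. We have
$$
\begin{aligned}
b_ku_k-a_ky_k&=(b_k-a_k)u_k+a_k(u_k-y_k),\\
b_kv_k+a_ky_k&=(b_k-a_k)v_k+a_k(v_k+y_k).
\end{aligned}
$$
The last terms vanish for $k\notin D$. The triangle inequality therefore gives
$$\|u-y\|+\|v+y\|\le2\Big(1-\sum_{k\in D}a_k\Big)+\sum_{k\in D}a_k\big(\|u_k-y_k\|+\|v_k+y_k\|\big).$$
The right-hand side is a convex combination of numbers smaller than $2+\varepsilon$. Hence $X$ is GL.

It remains to match (b) with the condition of [KZ]. This involves only $E$.

### (b)⇒(c)

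Let $d,D,a,z$ be as in the definition of GL-monotonicity, so that $d$ is the indicator vector of $D$. By Theorem A and (2), there is $c\in F(d)$ with $\|c-a\|=1-d(a)$. Then
$$\sum_{k\in D}|c_k-a_k|=d(|c-a|)\le\|c-a\|=\sum_{k\in D}(c_k-a_k),$$
so $c_k\ge a_k$ for $k\in D$.

Write $z_k=t_ka_k$ with $0\le t_k\le1$. Put $b_k=c_k$ for $k\in D$ and $b_k=t_kc_k$ otherwise. Then $b\in F(d)$, and monotonicity of the norm gives
$$1-d(z)\le\|b-z\|\le\|c-a\|+\sum_{k\in D}(a_k-z_k)=1-d(z).$$

### (c)⇒(b)

Let $d\ge0$ be extreme in $B_{E^*}$, with support $D$, and let $j\in D$. Condition (c) with $a=z=e_j$ gives $c\in F(d)$ with $c_j\ge1$, hence $c_j=1$. Apply (c) again with $a=|c|\in F(d)$ and $z=a-e_j$. The resulting $b$ has $b_j\ge1$, while $z_j=0$. So
$$1\le\|b-z\|=1-d(z)=d_j\le1.$$
Thus $d$ is the indicator vector of $D$.

To check (2) for $d$, let $y\in S_E$. Sign changes outside $D$ preserve $d$, so we may assume $y_k\ge0$ for $k\notin D$. Condition (c) with $a=z=|y|$ gives $b\in F(d)$ such that
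$$\|b-y\|\le\big\|b-|y|\big\|+\sum_{k\in D}(|y_k|-y_k)=1-d(y).$$
So $d$ is plump. By sign symmetry, every extreme point of $B_{E^*}$ is plump and belongs to $\{-1,0,1\}^n$. The corresponding faces cover $S_E$, so $E$ is GL. ∎

## 5. The wording of GL-monotonicity

Definition 3.3 in the arXiv version of [KZ] differs from the definition in Section 1 in two places. The equivalence (a)⇔(c) requires both changes.

1. The printed definition does not require $d\ge0$. For $d\le0$, however, the conditions $b_k\ge a_k\ge0$ on $D$ and $d(b)=1$ are incompatible. The proofs in [KZ] treat only $d\ge0$.

2. The printed definition allows every $z\in B_E$ with $0\le z_k\le a_k$ for $k\in D$. The proof of [KZ, Proposition 3.5] assumes these inequalities for all $k$, and it has to restrict $z$ outside $D$. Indeed, consider the norm $|t_1|+\max\{|t_2|,|t_3|\}$. It is GL-respecting by [THL], since its sums are $X_1\oplus_1(X_2\oplus_\infty X_3)$. Take $d=(1,1,0)$, $a=e_1$ and $z=e_3$. A unit vector $b$ with $b_1\ge1$ must equal $e_1$, and then $\|b-z\|=2\ne1=1-d(z)$.

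The printed condition implies ours. Theorem C therefore contains the sufficiency assertion of [KZ] under either reading, and the necessity assertion in the form that the argument in [KZ] addresses.
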